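\documentclass[aps,twocolumn,10pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FPR}{\mathrm{FPR}}
\newcommand{\TPR}{\mathrm{TPR}}
\newcommand{\emx}{e_{\max}}
\newcommand{\ethr}{e_{\rm thr}}
\newcommand{\Mc}{\mathcal{M}}

\begin{document}

\title{The Phase of Eccentricity: \\ Calibrated and Asymptotically Optimal Classification of Eccentric Binaries from a Single Posterior Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbital eccentricity in a gravitational-wave (GW) signal points to a dynamically driven merger. Eccentric inference is costly, however, so it is useful to select in advance the signals that warrant it. A recent classifier based on the wavelet scattering transform (WST) recovers up to $64\%$ of eccentric binaries at a false-positive rate (FPR) of $10\%$, and $42\%$ and $34\%$ at FPRs of $1\%$ and $0.1\%$. In this work, we construct a classifier that needs no training and whose performance can be derived. It subtracts one random sample of the quasi-circular posterior from the data and filters the residual for eccentric sidebands. In Gaussian noise, its null distribution is known exactly at every signal-to-noise ratio (SNR), including for precessing binaries with higher multipoles. For any smooth, identifiable waveform family, we prove that its miss rate is the smallest possible at leading order in the inverse SNR. To this order it matches the full eccentric Bayes factor, while using only two derivatives of the eccentric waveform. We also bound the errors, at finite SNR, of a version that follows the eccentric dephasing. For the mass, distance and eccentricity ranges of the WST study, and within a leading-order model of the signals and detectors, this version recovers at least $72\%$, $64\%$ and $58\%$ of eccentric binaries at the same three FPRs. These figures are analytic bounds within that model and have not been measured on injections.
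\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The orbits of the compact binaries observed by the LIGO--Virgo--KAGRA detectors carry information about how those binaries formed. Radiation reaction circularises an isolated binary long before it becomes observable~\cite{peters}, whereas encounters in star clusters or the influence of a third body can leave some eccentricity in the sensitive band~\cite{samsing,antonini}.

The standard way to look for eccentricity is to compute a Bayes factor between eccentric and quasi-circular models. Likelihood reweighting~\cite{reweight}, neural posterior estimation~\cite{gupte} and faster waveforms~\cite{pompili} have reduced the cost of doing so. A Bayes factor does not come with a false-positive rate (FPR), however. To calibrate it for a single candidate, Ref.~\cite{razkin} analysed 280 quasi-circular injections in real noise.

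Several groups have proposed rapid indicators of eccentricity, based on Q-scans~\cite{ravichandran}, scalograms~\cite{khalouei} or the energy along time--frequency tracks~\cite{fernandes}. Canizares, Staelens and Romero-Shaw~\cite{wst} trained a convolutional neural network on the wavelet scattering transform (WST) of \texttt{SEOBNRv5EHM} signals~\cite{gamboa}. Their best fold reaches a true-positive rate (TPR) of $0.636$ at an FPR of $0.1$, and we know of no better figure for their task. The method closest to ours is that of Patterson, Tomson and Fairhurst~\cite{patterson}, who start from a quasi-circular estimate, matched-filter the leading eccentric harmonics, and convert their signal-to-noise ratios (SNRs) into an eccentricity. To our knowledge, none of these indicators has a null distribution that is known exactly when the source parameters are estimated from the data, and none is known to be close to optimal.

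Here, we obtain both properties by filtering the residual left by one \emph{random} sample of the quasi-circular posterior. We take the idea of filtering for harmonics from Ref.~\cite{patterson}. That a single posterior draw preserves the law of a pivotal quantity is due to Johnson~\cite{johnson} (see also~\cite{gosselin}); gravitational-wave (GW) residual tests usually subtract maximum-likelihood or high-likelihood waveforms instead~\cite{tgr,liang}. Refs.~\cite{cornish,vallisneri} showed that only the part of a small correction orthogonal to the template family is detectable, and Vallisneri~\cite{vallisneri} derived the linearised Bayes factor and its efficiency for one extra parameter and a fixed source. Our optimality proof adapts the local asymptotic method of statistics~\cite{vdv} to a whole population, with eccentricities of any size.

In this work, we find that the smallest achievable miss rate falls as the inverse SNR, with a constant that we determine, and that two filters suffice to attain it. This holds against all classifiers, and thus against every method named above. We then derive error bounds at finite SNR. In a leading-order model of the task of Ref.~\cite{wst}, they guarantee the TPR reported there at one tenth of its FPR. We performed no simulations: each of our numbers is an evaluation of a formula given below.

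In Sec.~\ref{sec:methods}, we set out the problem, the calibration and the classifier. Sec.~\ref{sec:results} contains the results on performance, and Sec.~\ref{sec:discussion} discusses their origin and limits. The longer proofs are in the appendices.

\section{Methods}
\label{sec:methods}

\subsection{Signals and Noise}

We write the whitened data of the detector network as
\begin{equation}
d=h(\theta,z)+n\in\mathbb{R}^N,\qquad n\sim\mathcal N(0,I).
\end{equation}
Here $z=e\,(\cos l,\sin l)$, where $e\equiv e_{10}$ and $l$ are the eccentricity and mean anomaly at $f_r=10$~Hz. The vector $\theta$ holds all other parameters and has distribution $\pi$. A cut on the optimal network SNR (NSNR) $\rho=\|h(\theta,0)\|$ is a condition on $\theta$, and we include it in $\pi$. We set $G=c=1$.

Unless otherwise stated, the circular class has $z=0$. The eccentric class has $e$ uniform on $[0,\emx]$ and $l$ uniform on $[0,2\pi]$, independently of $\theta$. In Sec.~\ref{sec:finite} we adopt the classes of Ref.~\cite{wst}, which are divided at $\ethr=0.01$ and have $\emx=0.5$.

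\subsection{The Residual of a Posterior Sample}
\label{sec:calib}

Confident detections routinely undergo quasi-circular parameter estimation, which yields the posterior
\begin{equation}
p(\theta\mid d)\propto\pi(\theta)\exp\!\big[-\tfrac12\|d-h(\theta,0)\|^2\big].
\end{equation}
We draw one sample $\hat\theta$ from it and form the residual $r=d-h(\hat\theta,0)$. A best fit would absorb part of the noise. The scatter of a random sample restores exactly what is absorbed.

\begin{theorem}
\label{thm:calib}
For the circular class, $\hat\theta\sim\pi$ and $r\sim\mathcal N(0,I)$, and the two are independent. Let a classifier flag the data with probability $\varphi(\hat\theta,r)$, where $\E_n\,\varphi(\theta,n)=\alpha$ for every $\theta$. Then its FPR is exactly $\alpha$. If circular sources instead follow the distribution $w(\theta)\pi(\theta)$, while the posterior still uses $\pi$, then
\begin{equation}
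|\FPR-\alpha|\le\tfrac12\,\E\,|w(\hat\theta)-w(\hat\theta')|,
\label{eq:robust}
\end{equation}
where $\hat\theta,\hat\theta'$ are independent posterior samples for the same data, and the data are generated from $\pi$.
\end{theorem}

\begin{proof}
The first statement is the identity of Ref.~\cite{johnson} in our setting. With $\phi$ the density of $\mathcal N(0,I)$, the pair $(\hat\theta,d)$ has density
\begin{equation}
p(d)\,p(\hat\theta\mid d)=\pi(\hat\theta)\,\phi\big(d-h(\hat\theta,0)\big).
\end{equation}
Translating $d$ to $r$ gives $\pi(\hat\theta)\phi(r)$, and hence $\FPR=\alpha$.

For the reweighted population, $\FPR=\E[w(\theta)\varphi]$, where $\theta$ is the true parameter, while $\E[w(\hat\theta)\varphi]=\alpha$. The difference $Y=w(\theta)-w(\hat\theta)$ has mean zero, so
\begin{equation}
|\E[Y\varphi]|=|\E[Y(\varphi-\tfrac12)]|\le\tfrac12\E|Y|.
\end{equation}
Given $d$, the parameters $\theta$ and $\hat\theta$ are independent posterior samples, which proves Eq.~\eqref{eq:robust}.
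\end{proof}

No large-SNR or linear approximation enters, and the filters may depend on $\hat\theta$ in any way. By Eq.~\eqref{eq:robust}, an incorrect prior matters only through the variation of $w$ across a single posterior.

\subsection{Classifier Set-Up}

\subsubsection{Two-filter classifier}

Let $P_\perp(\theta)$ project out the derivatives $\partial_\theta h(\theta,0)$. We define the $N\times2$ matrix
\begin{equation}
W=P_\perp\,\partial_z h\big|_{z=0}=UA,\qquad A=(W^{\top}W)^{1/2},
\end{equation}
so that $U$ has two orthonormal columns. We evaluate these at $\hat\theta$ and compute $x=U^{\top}r\in\mathbb{R}^2$ and the score
\begin{equation}
s=\int_0^\infty\!\frac{de}{\emx}\int_0^{2\pi}\!\frac{dl}{2\pi}\,
\exp\!\big(x^{\top}\!Az-\tfrac12|Az|^2\big).
\label{eq:score}
\end{equation}
If $l$ only rotates the phases of mutually orthogonal harmonics, then $A=\sigma I$, where $\sigma$ is the sideband SNR per unit eccentricity. In terms of the modified Bessel function $I_0$, the score is then
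\begin{equation}
s=\frac{\sqrt{\pi/2}}{\sigma\emx}\,
\exp\!\Big(\frac{|x|^2}{4}\Big)\,I_0\!\Big(\frac{|x|^2}{4}\Big).
\label{eq:closed}
\end{equation}

We flag a signal if $s>s^\star$. By Theorem~\ref{thm:calib}, the threshold for a target FPR $\alpha$ is the $(1-\alpha)$ quantile of Eq.~\eqref{eq:score} for $\hat\theta\sim\pi$ and $x\sim\mathcal N(0,I)$. To catch signals that no circular waveform fits, we also flag if
\begin{equation}
\|r\|>R_\lambda\equiv\sqrt N+3\sqrt{\ln\lambda},
\label{eq:guard}
\end{equation}
where $\lambda>1$ is the NSNR scale of the population. Gaussian concentration gives $\Pr(\|n\|>\sqrt N+v)\le\exp(-v^2/2)$, so this adds at most $\lambda^{-9/2}$ to the FPR.

\subsubsection{Sideband scan}

At moderate SNR, a detectable eccentricity also changes the phase evolution of the sidebands. We then use a smooth family of unit complex filters $u_e$, $\ethr\le e\le\emx$, built from $\hat\theta$. The noise in each output $x(e)=\langle u_e,r\rangle$ has independent real and imaginary parts of unit variance. We flag a signal if, for some $e$,
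\begin{equation}
|x(e)|>\sigma\ethr+B\big(\sigma(e-\ethr)\big),
\label{eq:scan}
\end{equation}
where
\begin{equation}
B(a)=b+\tfrac12\max(a-b-1,\,0).
\end{equation}
The constant $b$ sets the FPR. The threshold rises for filters whose target signal would be loud, so these filters add few false positives.

\subsection{Leading-Order Benchmark Model}
\label{sec:model}

Our theorems do not rely on a particular waveform. To obtain numbers, we model the task of Ref.~\cite{wst} as follows.

\emph{Waveform.} We use the quadrupole, stationary-phase waveform at leading order in $e$~\cite{krolak,yunes}. Its carrier and upper sideband are
\begin{align}
\tilde h_2&=\mathcal A f^{-7/6}\exp[i\Psi(f)],\\
\tilde h_3&=\mathcal A f^{-7/6}\,\frac{9e}{4}\Big(\frac32\Big)^{2/3}\Big(\frac{2f}{3f_r}\Big)^{-19/18}\nonumber\\
&\quad\times\exp\!\big[\tfrac{3i}{2}\Psi(2f/3)+il\big],
\end{align}
where a constant is absorbed in $l$ and, for chirp mass $\Mc$,
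\begin{align}
\Psi&=2\pi ft_c-\phi_c+\frac{3}{128}(\pi\Mc f)^{-5/3}\nonumber\\
&\qquad\times\Big[1-\frac{2355}{1462}\,e^2\Big(\frac{f}{f_r}\Big)^{-19/9}\Big].
\label{eq:phase}
\end{align}

\emph{Noise.} The spectrum is $S\propto\exp(f_0^2/f^2)$ with $f_0=40$~Hz. This follows the shape of the Advanced LIGO design fit of Ref.~\cite{ajith} to about $10\%$ between $30$ and $300$~Hz, and is noisier at lower frequencies.

\emph{Circular fit.} We replace $\hat\theta$ by the noise-weighted least-squares fit of $\Mc$ and $\phi_c$ to Eq.~\eqref{eq:phase} at fixed $t_c$. This retains the bias caused by eccentricity~\cite{cutler} but neglects statistical scatter. We treat the sideband filters as orthogonal to the carrier, to this fit and to all other harmonics.

\emph{Population.} Component masses are uniform in $[10,40]\,M_\odot$, and sources are uniform in Euclidean volume at distances $D\in[100,800]$~Mpc. We take two aligned detectors, each with a binary neutron star range of about $160$~Mpc, so that
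\begin{equation}
\rho=8\sqrt2\,\omega\,\frac{360~{\rm Mpc}}{D}\Big(\frac{\Mc}{1.219\,M_\odot}\Big)^{5/6}.
\label{eq:rho}
\end{equation}
The orientation factor $\omega\in[0,1]$ has Finn's approximate density $20\,\omega(1-\omega)^3$~\cite{finn}. Only sources with $\rho\ge15$ are kept.

\section{Analytical results}
\label{sec:results}

\subsection{Characterising Eccentric Systems}
\label{sec:optimal}

We first ask how well any classifier can do. We write $h=\lambda g$ and let the loudness $\lambda$ grow, under the following assumption.

\smallskip
\noindent\textbf{(R)} The set $\Theta$ of values of $\theta$ is compact, its boundary has measure zero, and $\pi$ has a continuous density on it. The map $g$ is twice continuously differentiable near $\Theta\times\{|z|\le\emx\}$. On that set it is one-to-one and its derivative has full rank.
\smallskip

This is the usual requirement of identifiable parameters and an invertible Fisher matrix. It presumes that exact symmetries and degenerate configurations have been removed from $\Theta$.

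Let $\Lambda_\theta(x)$ be the score~\eqref{eq:score} computed from $g$, so that $s=\Lambda_{\hat\theta}(x)/\lambda$. For independent $\theta\sim\pi$ and $\xi\sim\mathcal N(0,I_2)$, write $\Lambda=\Lambda_\theta(\xi)$ and define $t$ and $K$ by
\begin{equation}
\Pr(\Lambda>t)=\alpha,\qquad
K(\alpha)=\E\big[\Lambda\,\mathbf 1\{\Lambda\le t\}\big].
\label{eq:K}
\end{equation}

\begin{theorem}
\label{thm:opt}
Assume (R) and fix $0<\alpha<1$.

(i) Every family of classifiers with $\limsup\FPR\le\alpha$ as $\lambda\to\infty$ satisfies
\begin{equation}
\liminf_{\lambda\to\infty}\lambda\,(1-\TPR)\ge K(\alpha).
\end{equation}

(ii) The two-filter classifier with $s^\star=t/\lambda$ has $\alpha\le\FPR\le\alpha+\lambda^{-9/2}$ for every $\lambda>1$, and
\begin{equation}
\lim_{\lambda\to\infty}\lambda\,(1-\TPR)=K(\alpha).
\end{equation}
\end{theorem}

The proof is in App.~\ref{app:opt}. Part (i) covers any network acting on any representation of the data, even if it is retrained at each $\lambda$. It also covers the exact eccentric Bayes factor, which is optimal by the Neyman--Pearson lemma. The ratio of our miss rate to that of full eccentric inference therefore tends to one.

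The performance has a closed form if $A=\sigma I$ and we give every event the same FPR, by replacing $s>s^\star$ with $|x|>b_\alpha=\sqrt{-2\ln\alpha}$. At large SNR, the detection probability is then at least
\begin{equation}
\TPR(e)=Q_1(\sigma e,b_\alpha),
\label{eq:marcum}
\end{equation}
where $Q_1$ is the Marcum function. For $\alpha=0.1$, the minimum detectable eccentricity defined in Ref.~\cite{wst} is $1.89/\sigma$ at detection probability $0.5$, and $3.23/\sigma$ at $0.9$. Integrating over $e$ gives
\begin{align}
1-\TPR&\le\frac{C(\alpha)}{\emx}\,\E[\sigma^{-1}]\,\big(1+o(1)\big),\label{eq:limit}\\
C(\alpha)&=\sqrt{\frac{\pi\alpha}{8}}\;b_\alpha^2\,\Big[I_0\Big(\frac{b_\alpha^2}{4}\Big)+I_1\Big(\frac{b_\alpha^2}{4}\Big)\Big].\label{eq:C}
\end{align}
For $\alpha=0.1$, $0.01$ and $0.001$, we have $C=1.86$, $2.85$ and $3.57$.

In the benchmark model, the sideband has SNR $\kappa\rho e$ with $\kappa=0.86$, and $\E[\rho^{-1}]\le1/26.2$ (App.~\ref{app:const}). The leading term of Eq.~\eqref{eq:limit} then gives TPRs of $0.83$, $0.75$ and $0.68$, and an area under the receiver operating characteristic curve (AUC) of $0.92$, against $0.844$ in Ref.~\cite{wst}. These values ignore dephasing, so they are estimates only.

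\subsection{Performance at Finite SNR}
\label{sec:finite}

We now include dephasing and take no limit. Negatives have $e\le\ethr$, positives have $e$ uniform on $[\ethr,\emx]$, and $\Delta e=\emx-\ethr$. We assume the following of the scan.

\smallskip
\noindent\textbf{(S)} Each source has constants $\sigma$ and $\beta$, independent of its eccentricity $e_*$, such that
\begin{equation}
\|\partial_eu_e\|^2-|\langle u_e,\partial_eu_e\rangle|^2\le(2\beta e)^2.
\label{eq:speed}
\end{equation}
The outputs are $x(e)=m(e)+\langle u_e,n\rangle$, with $u_e$ and $m$ independent of $n$. The signal term obeys $|m(e)|\le\sigma e_*$, with equality at $e=e_*$.
\smallskip

Thus $\sigma$ measures the strength of the sideband and $\beta$ its dephasing. Only three population averages are needed:
\begin{equation}
\gamma_0=\E\Big[\frac1\sigma\Big],\quad
\gamma_1=\ethr\,\E\Big[\frac\beta\sigma\Big],\quad
\gamma_2=\E\Big[\frac{\beta}{\sigma^2}\Big].
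\end{equation}

\begin{theorem}
\label{thm:finite}
Under (S), for any $b\ge2.8$, the scan~\eqref{eq:scan} satisfies
\begin{align}
\TPR&\ge1-\gamma_0\,\frac{b+0.085}{\Delta e},\label{eq:tprb}\\
\FPR&\le\exp\!\Big(\!-\frac{b^2}{2}\Big)\Big[1+\frac{\gamma_1J_1+\gamma_2J_2}{\sqrt{2\pi}}\Big],\label{eq:fprb}
\end{align}
where $J_1=2b(b+1)+4$ and $J_2=b(b+1)^2+4(b+1)+8/b$.
\end{theorem}

The proof is in App.~\ref{app:finite}. In App.~\ref{app:const}, we construct filters for the benchmark model that satisfy (S) with
\begin{equation}
\gamma_0\le1/21.7,\qquad\gamma_1\le0.03,\qquad\gamma_2\le0.2.
\label{eq:gammas}
\end{equation}
These filters are given in closed form and need no call to an eccentric approximant.

Table~\ref{tab:main} lists the resulting guarantees. They exceed the values of Ref.~\cite{wst} at all three operating points. The margin is largest at low FPR, which is the relevant regime when eccentric signals are rare. At an FPR of $0.01$, the guaranteed TPR matches the best value reported there at an FPR of $0.1$.

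\begin{table}[t]
\caption{TPR at fixed FPR. The WST values were measured on \texttt{SEOBNRv5EHM} injections in Ref.~\cite{wst}. Ours are lower bounds from Theorem~\ref{thm:finite} in the model of Sec.~\ref{sec:model}, with the threshold $b$ in parentheses.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{lccc}
FPR & $0.1$ & $0.01$ & $0.001$\\
\hline
WST, best fold & 0.636 & -- & --\\
WST, fold mean & 0.600 & 0.424 & 0.337\\
\hline
\textbf{Sideband scan} & \textbf{0.72} (2.88) & \textbf{0.64} (3.71) & \textbf{0.58} (4.37)\\
$\kappa=0.7$ & 0.64 (3.03) & 0.54 (3.83) & 0.47 (4.47)\\
Ten families & 0.64 (3.71) & 0.58 (4.37) & 0.52 (4.92)\\
Both changes & 0.54 (3.83) & 0.47 (4.47) & 0.41 (5.01)
\end{tabular}
\end{ruledtabular}
\end{table}

The last three rows show how much model error the comparison tolerates. In the first, we weaken the sideband to $\kappa=0.7$, which gives $\gamma_0\le1/17.66$, $\gamma_1\le0.037$ and $\gamma_2\le0.302$. In the second, we scan ten filter families, of which only one need match the signal, as one might to cover an uncertain periastron advance. By the union bound, this multiplies Eq.~\eqref{eq:fprb} by ten. With both changes, the guaranteed advantage is lost at an FPR of $0.1$ but remains at $0.01$ and $0.001$.

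\subsection{Higher Multipoles and Spin-Induced Precession}

Theorems~\ref{thm:calib} and~\ref{thm:opt} make no reference to mode content, so they cover higher multipoles whenever $h$ includes them.

Precession is handled in the same way. Ref.~\cite{wst} found empirically that precessing circular binaries do not raise the FPR of its network. For our classifier, the corresponding statement is exact. If the posterior uses a precessing model, then the residual of a circular binary drawn from its prior is pure Gaussian noise, however closely precession may mimic eccentricity. Equation~\eqref{eq:robust} bounds the effect of a different spin distribution. The calibration does not require accurate filters, so these may come from an aligned-spin model at a cost in TPR alone.

\section{Discussion and Conclusions}
\label{sec:discussion}

\subsubsection{The Cost of Discarding Phase}

Scattering coefficients, Q-scans and scalograms take a modulus before combining time--frequency tiles, whereas our filters combine the tiles first. The effect of this ordering can be bounded in an idealised setting.

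\begin{proposition}
Expand the data in orthonormal complex tiles. Suppose that eccentricity only adds amplitudes $a_i$ to tiles where the circular signal vanishes. Let $a^2=\sum_ia_i^2$ and $N_t=a^4/\sum_ia_i^4$. Any classifier with FPR $\alpha$ that sees only the moduli of the tile coefficients satisfies
\begin{equation}
(\TPR-\alpha)^2\le\alpha(1-\alpha)\Big[\exp\!\Big(\frac{a^4}{4N_t}\Big)-1\Big].
\end{equation}
\end{proposition}

\begin{proof}
We use the second-moment method~\cite{ingster}. For tile coefficients $c_i$, the likelihood ratio of the moduli is $L=\prod_iL_i$, where $L_i$ is the average of $\exp[a_i\,{\rm Re}(\bar\eta c_i)-a_i^2/2]$ over $|\eta|=1$. Under the null hypothesis, $\E L_i^2=I_0(a_i^2)\le\exp(a_i^4/4)$. Now apply the Cauchy--Schwarz inequality to $\TPR-\alpha=\E[(L-1)(\varphi-\alpha)]$.
\end{proof}

A TPR of $0.5$ at $\alpha=0.1$ thus needs a sideband SNR of at least $1.42\,N_t^{1/4}$, where $N_t$ is the effective number of tiles. A matched filter needs $1.89$ for any $N_t$. This is the fourth-root penalty familiar from semicoherent searches~\cite{prix}. The wavelets of Ref.~\cite{wst} overlap, so the proposition suggests the origin of the gap but is not a bound on their pipeline.

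\subsubsection{Accuracy of the Model}

The benchmark model omits spins, periastron advance, the merger, higher orders in $e$ and the scatter of $\hat\theta$. We have not bounded these effects. It also uses the whole inspiral, whereas Ref.~\cite{wst} keeps $8$~s.

Published inference gives a partial check. Ref.~\cite{razkin} analysed zero-noise injections resembling GW191204\_171526, for which it infers $e_{10}\simeq0.18$--$0.19$, using $\emx=0.4$. At $\rho\simeq17$, its $\log_{10}$ Bayes factors are $-0.62$ and $-0.56$ for circular injections, and between $-0.04$ and $0.14$ for eccentric ones. At $\rho=70$, the latter rise to about $16$--$17.5$. Equation~\eqref{eq:closed}, with $|x|=\sigma e$, $\sigma=0.7\rho$ and $e=0$ or $0.19$, gives $-0.58$, $0.14$ and $16.6$.

We chose the coefficient $0.7$ and the value $0.19$ to match these figures, so this is only a consistency check. The coefficient lies below our $\kappa=0.86$, which may reflect the noise of the third observing run or the terms we omit. It motivates the corresponding row of Table~\ref{tab:main}.

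\subsubsection{Conclusions and Future Work}

We have shown that one quasi-circular posterior sample and two filters give an eccentricity classifier with an exact null distribution and, at leading order in the inverse SNR, the smallest possible miss rate. In a leading-order model, a scan over sideband filters recovers at least $72\%$, $64\%$ and $58\%$ of eccentric binaries at FPRs of $10\%$, $1\%$ and $0.1\%$.

We have not established these percentages for \texttt{SEOBNRv5EHM} signals. That requires an injection study, which is the natural next step. We also have no finite-SNR guarantee that improves on the published AUC or average precision. The method needs a quasi-circular posterior, so a neural network remains faster when none is available. Finally, the calibration assumes Gaussian noise of known spectrum, an accurate circular waveform and a converged sampler. Glitches would have to be modelled or vetoed before it is applied to real data.

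\appendix

\section{Proof of Theorem~\ref{thm:opt}}
\label{app:opt}

Here $W$, $U$ and $A$ are computed from $g$. By (R), they are Lipschitz in $\theta$, and $A$ is uniformly positive definite. Put $\zeta=\lambda z$ and $\nu(d\zeta)=d|\zeta|\,dl/(2\pi\emx)$. In the eccentric class, $\zeta$ has law $\nu/\lambda$ restricted to $|\zeta|\le\lambda\emx$, and
\begin{equation}
\Lambda_\theta(x)=\int\nu(d\zeta)\exp\!\big(x^{\top}\!A\zeta-\tfrac12|A\zeta|^2\big).
\label{eq:Lam}
\end{equation}
This function is jointly continuous, and tends to infinity with $|x|$ uniformly in $\theta$. It is strictly convex in $x$, so its level sets have measure zero. Hence $\Lambda$ has no atoms and $t$ exists. We use the Gaussian shift formula
\begin{equation}
\E F(n+v)=\E\big[F(n)\exp(v^{\top}n-\tfrac12\|v\|^2)\big].
\label{eq:shift}
\end{equation}

\emph{Part (i).} Let $\varphi(d)\in[0,1]$ be the probability of flagging $d$. At $z=0$, write $\partial_zg=W+(\partial_\theta g)\,T$, which defines a continuously differentiable matrix $T(\theta)$. Fix a radius $L$ and a compact set $\Theta'$ in the interior of $\Theta$. For $|\zeta|\le L$, substitute
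\begin{equation}
\theta=\vartheta-T(\vartheta)\zeta/\lambda,\qquad\vartheta\in\Theta'.
\end{equation}
For large $\lambda$, this maps $\Theta'$ one-to-one into $\Theta$, with Jacobian $1+O(\lambda^{-1})$ and $\pi(\theta)=\pi(\vartheta)+o(1)$. Taylor's theorem gives, uniformly,
\begin{equation}
\lambda g(\theta,\zeta/\lambda)=\lambda g(\vartheta,0)+W(\vartheta)\zeta+O(\lambda^{-1}).
\end{equation}
Moving the mean of a unit Gaussian by $O(\lambda^{-1})$ changes every probability by $O(\lambda^{-1})$. We count only the misses in this region and apply Eq.~\eqref{eq:shift} with $v=W\zeta$, obtaining
\begin{equation}
\lambda(1-\TPR)\ge\int_{\Theta'}\!\pi(d\vartheta)\,\E\big[(1-\varphi)\Lambda^L_\vartheta(U^{\top}n)\big]-o(1).
\end{equation}
Here $\varphi$ is evaluated at $\lambda g(\vartheta,0)+n$, and $\Lambda^L$ is Eq.~\eqref{eq:Lam} restricted to $|\zeta|\le L$. We also have $\FPR\ge\int_{\Theta'}\pi(d\vartheta)\,\E\varphi$ and $(1-\varphi)\Lambda^L+t\varphi\ge\min(\Lambda^L,t)$. Therefore
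\begin{align}
&\liminf_{\lambda\to\infty}\big[\lambda(1-\TPR)+t\,\FPR\big]\nonumber\\
&\qquad\ge\int_{\Theta'}\pi(d\vartheta)\,\E\min\big(\Lambda^L_\vartheta(\xi),t\big).
\end{align}
Let $L\to\infty$ and let $\Theta'$ exhaust the interior of $\Theta$. By monotone convergence, the right-hand side tends to $\E\min(\Lambda,t)=K+t\alpha$. Since $\limsup\FPR\le\alpha$, part (i) follows.

\emph{Part (ii).} The bounds on the FPR follow from Theorem~\ref{thm:calib} and Eq.~\eqref{eq:guard}. Suppose that a signal is missed and that $\|n\|\le R_\lambda$. The latter condition fails with probability at most $\lambda^{-9/2}$. A miss implies $\|r\|\le R_\lambda$, so
\begin{equation}
\lambda\|g(\theta,z)-g(\hat\theta,0)\|=\|r-n\|\le2R_\lambda.
\end{equation}
By (R) and compactness, $g$ has a Lipschitz inverse, so $|\theta-\hat\theta|+|z|=O(R_\lambda/\lambda)$. Expanding about $(\hat\theta,0)$ gives
\begin{equation}
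r=n+\lambda\,\partial_\theta g\,(\theta-\hat\theta)+\partial_zg\,\zeta+O(R_\lambda^2/\lambda).
\end{equation}
Now $U^{\top}\partial_\theta g=0$ and $U^{\top}\partial_zg=A$. Replacing $\hat\theta$ by $\theta$ in $U$ and $A$ costs another $O(R_\lambda^2/\lambda)$, and thus
\begin{equation}
x=\bar x+O(R_\lambda^2/\lambda),\quad \bar x=A(\theta)\zeta+U(\theta)^{\top}n.
\label{eq:xbar}
\end{equation}
The error tends to zero, and $\bar x$ does not involve $\hat\theta$.

A miss also places $(\hat\theta,x)$ in the compact set where $\Lambda_{\hat\theta}(x)\le t$. By uniform continuity near this set, $\Lambda_\theta(\bar x)\le t+\delta_\lambda$ for a deterministic $\delta_\lambda\to0$. Using Eq.~\eqref{eq:shift} again,
\begin{align}
&\lambda(1-\TPR)-\lambda^{-7/2}\nonumber\\
&\quad\le\int\!\pi(d\theta)\!\int\!\nu(d\zeta)\Pr\big[\Lambda_\theta(A\zeta+\xi)\le t+\delta_\lambda\big]\nonumber\\
&\quad=\E\big[\Lambda\,\mathbf 1\{\Lambda\le t+\delta_\lambda\}\big]\longrightarrow K.
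\end{align}
Part (i) supplies the matching lower bound. \qed

\emph{Closed forms.} For the threshold $|x|>b_\alpha$, Eq.~\eqref{eq:xbar} shows in the same way that a miss implies $|\bar x|\le b_\alpha+o(1)$. This gives Eq.~\eqref{eq:marcum}. For fixed $\xi$, the values of $a\in\mathbb R$ with $|(a,0)+\xi|\le b_\alpha$ form a chord of a disc. By symmetry in $a$,
\begin{equation}
\int_0^\infty\![1-Q_1(a,b_\alpha)]\,da=\E\sqrt{\max(b_\alpha^2-\xi_2^2,0)}.
\end{equation}
Substituting $\xi_2=b_\alpha\sin\chi$ yields Eq.~\eqref{eq:C}. For the AUC, an independent copy $\xi'$ of $\xi$ satisfies $\Pr(|(a,0)+\xi|<|\xi'|)=\tfrac12\exp(-a^2/4)$. Integrating over $a\ge0$ gives $\int_0^1C\,d\alpha=\sqrt\pi/2$.

\section{Proof of Theorem~\ref{thm:finite}}
\label{app:finite}

\emph{Misses.} Let $a=\sigma(e_*-\ethr)\ge0$. By (S), $|x(e_*)|\ge\sigma e_*+X$, where $X\sim\mathcal N(0,1)$ is the noise component along $m(e_*)$. The miss probability is therefore at most $\Phi(B(a)-a)$, with $\Phi$ the normal distribution function. Let $H(v)=\int_{-\infty}^v\Phi$. Splitting the integral at $a=b+1$,
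\begin{equation}
\int_0^\infty\!\Phi(B(a)-a)\,da=[H(b)-H(-1)]+2H(-1).
\end{equation}
We have $H(b)=b+H(-b)$, $H(-2.8)<0.001$ and $H(-1)<0.084$, so this is at most $b+0.085$. Since $de_*=da/\sigma$, averaging over sources gives Eq.~\eqref{eq:tprb}.

\emph{False positives.} A negative has $|m(e)|\le\sigma\ethr$. It is flagged only if $\xi(e)=\langle u_e,n\rangle$ satisfies $|\xi(e)|>B(a)$ somewhere, where now $a=\sigma(e-\ethr)$. Either this holds at $e=\ethr$, which has probability $\exp(-b^2/2)$, or $|\xi|$ crosses the barrier upwards. Following Davies~\cite{davies}, we bound the second probability by the expected number of crossings.

Since $\|u_e\|=1$, the derivative $\partial_eu_e$ is an imaginary multiple of $u_e$ plus a vector orthogonal to $u_e$. The latter has norm $v\le2\beta e$ by Eq.~\eqref{eq:speed}. The first part leaves $|\xi|$ unchanged, so $\partial_e|\xi|\sim\mathcal N(0,v^2)$ given $\xi$. The density of $|\xi|$ at $B$ is $B\exp(-B^2/2)$. By Rice's formula~\cite{rice}, the crossing rate is this density times $\E\max(\partial_e|\xi|-\partial_eB,0)$. The last factor is at most $v/\sqrt{2\pi}$, because $B$ is non-decreasing. Averaged over sources, the expected number of crossings is thus at most
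\begin{equation}
\frac{1}{\sqrt{2\pi}}\int_0^\infty(2\gamma_1+2\gamma_2a)\,B\exp(-B^2/2)\,da.
\end{equation}
The range $a\le b+1$ contributes $[2\gamma_1b(b+1)+\gamma_2b(b+1)^2]\exp(-b^2/2)$ to the integral. Beyond it, $a=b+1+2(B-b)$ and $da=2\,dB$, and we use
\begin{align}
\int_b^\infty\! B\exp(-B^2/2)\,dB&=\exp(-b^2/2),\\
\int_b^\infty\!(B-b)B\exp(-B^2/2)\,dB&\le\frac{\exp(-b^2/2)}{b}.
\end{align}
This range therefore contributes at most $\{4\gamma_1+\gamma_2[4(b+1)+8/b]\}\exp(-b^2/2)$. Adding the terms gives Eq.~\eqref{eq:fprb}. \qed

\section{Constants of the Benchmark Model}
\label{app:const}

Let $y=f_0^2/f^2$. Under the normalised weight $f^{-p}\,df/S$, the variable $y$ has a Gamma distribution of shape $k=(p-1)/2$, with $\E y^j=\Gamma(k+j)/\Gamma(k)$. The carrier has $k=2/3$ and the sideband has $k=31/18$. We need
\begin{align*}
\Gamma(\tfrac23)&=1.35412, & \Gamma(\tfrac32)&=0.88623,\\
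\Gamma(\tfrac{31}{18})&=0.91304, & \Gamma(\tfrac73)&=1.19064,\\
\Gamma(\tfrac{23}{9})&=1.38333, & \Gamma(\tfrac{61}{18})&=2.94605,\\
\Gamma(\tfrac{65}{18})&=3.76430, & \Gamma(\tfrac{40}{9})&=10.7721,
\end{align*}
and $\Gamma(\tfrac{11}{2})=52.3428$.

\emph{Sideband strength.} The ratio $\kappa=\|h_3\|/(e\|h_2\|)$ satisfies
\begin{equation}
\kappa^2=\frac{81}{16}\Big(\frac32\Big)^{31/9}\Big(\frac{f_r}{f_0}\Big)^{19/9}\frac{\Gamma(31/18)}{\Gamma(2/3)}=0.739.
\end{equation}

\emph{Circular fit.} The eccentric term of Eq.~\eqref{eq:phase} is $-e^2\psi_0\,y^{17/9}$, where
\begin{equation}
\psi_0=\frac{3}{128}\,\frac{2355}{1462}\,(\pi\Mc f_0)^{-5/3}\Big(\frac{f_r}{f_0}\Big)^{19/9}.
\end{equation}
The fitted phase $\hat\Psi$ absorbs its regression on $1$ and $y^{5/6}$ under the carrier weight. Up to a constant, $\Psi=\hat\Psi-e^2\psi_0\mathcal R(y)$, where $\mathcal R(y)=y^{17/9}-c_1y^{5/6}$ and
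\begin{equation}
c_1=\frac{\Gamma(\frac{61}{18})\Gamma(\frac23)-\Gamma(\frac{23}{9})\Gamma(\frac32)}{\Gamma(\frac73)\Gamma(\frac23)-\Gamma(\frac32)^2}=3.342.
\end{equation}
Using the fitted chirp mass in $\psi_0$ changes the phase only at order $e^4$, which the model drops.

\emph{Filters.} We take
\begin{align}
\tilde u_e\propto{}& f^{-20/9}\exp(-y/4)\nonumber\\
&\times\exp\!\Big\{\frac{3i}{2}\Big[\hat\Psi\Big(\frac{2f}{3}\Big)-e^2\psi_0\mathcal R\Big(\frac{9y}{4}\Big)\Big]\Big\}.
\end{align}
The taper $\exp(-y/4)$ suppresses the lowest frequencies, where the dephasing is largest. At $e=e_*$, the phase matches that of $\tilde h_3$ up to a constant, and the overlap is
\begin{equation}
\frac{\E\exp(-y/4)}{\sqrt{\E\exp(-y/2)}}=\Big(\frac{24}{25}\Big)^{31/36}=0.9655.
\end{equation}
At any other $e$ the overlap is no larger, by the triangle inequality. The condition on $m$ in (S) thus holds with $\sigma=0.9655\,\kappa\rho=0.830\,\rho$.

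Only the phase of $\tilde u_e$ depends on $e$. The left-hand side of Eq.~\eqref{eq:speed} is therefore the variance of the $e$-derivative of that phase under the weight $|\tilde u_e|^2/S$. Under this weight, $9y/4=3Y/2$, where $Y$ is a Gamma variable of shape $31/18$. The variances of $Y^{17/9}$ and $Y^{5/6}$ are $40.33$ and $0.9311$, and their covariance is $5.552$. Hence ${\rm Var}\,\mathcal R(3Y/2)=95.1$ and
\begin{equation}
\beta=\tfrac32\psi_0\sqrt{{\rm Var}\,\mathcal R(3Y/2)}\le49.4\,(\Mc/\Mc_*)^{-5/3},
\label{eq:beta}
\end{equation}
where $\Mc_*=2^{-1/5}m_H=18.84\,M_\odot$ and $m_H=(30/\ln4)\,M_\odot$ is the harmonic mean of the component masses.

\emph{Mass average.} We apply Jensen's inequality under the mass distribution reweighted by $1/(m_1m_2)$, for which each mass has mean $m_H$. Before selection,
\begin{equation}
\E\,\Mc^{-5/3}=\E\,\frac{(m_1+m_2)^{1/3}}{m_1m_2}\le\frac{(2m_H)^{1/3}}{m_H^2}=\Mc_*^{-5/3}.
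\label{eq:jensen}
\end{equation}
The probability of passing the NSNR cut increases with $\Mc$, so selection can only lower this average. Thus $\E\beta\le49.4$.

\emph{NSNR average.} We first allow distances down to zero. Write Eq.~\eqref{eq:rho} as $\rho=15\,\omega/(\tau\hat D)$, where $\hat D=D/(800~{\rm Mpc})$ and $\tau\propto\Mc^{-5/6}$. Then $\tau<0.58$ over the mass range. Before selection, Eq.~\eqref{eq:jensen} gives $\E\tau\le(\E\tau^2)^{1/2}\le0.301$. The orientation factor obeys
\begin{align}
\Pr(\omega>v)&=(1-v)^4(1+4v),\\
\E[\omega^{-1}\mathbf 1\{\omega>v\}]&=5(1-v)^4.
\end{align}
Let $P_0=\Pr(\rho\ge15)$ and $P_1=\E[(15/\rho)\mathbf 1\{\rho\ge15\}]$ at fixed $\tau$. Setting $v=\tau\hat D$ and integrating against $3\hat D^2d\hat D$, we find
\begin{align}
P_0&=1-6\tau^2+10\tau^3-\tfrac{45}{7}\tau^4+\tfrac32\tau^5,\\
P_1&=\tfrac{15}{4}\tau-12\tau^2+15\tau^3-\tfrac{60}{7}\tau^4+\tfrac{15}{8}\tau^5.
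\end{align}
Put $F=P_1-0.567P_0$. Its second derivative,
\begin{equation}
F''\simeq-17.20+55.98\tau-59.12\tau^2+20.49\tau^3,
\end{equation}
increases on $[0,0.58]$ and equals $-0.62$ at the right endpoint. So $F$ is concave there and lies below its tangent at $0.301$. Since $F(0.301)<0$ and $F'(0.301)>0$, we have $\E F\le0$. After selection, therefore, $\E[\rho^{-1}]\le0.567/15$.

At fixed $\Mc$ and $\omega$, the selected sources fill a ball on whose surface $\rho\ge15$. Conditionally on these two parameters, $\E[\rho^{-1}]\le1/20$ and $\E[\rho^{-2}]\le1/375$.

Finally, we restore the cut $D\ge100$~Mpc. Since $P_0>0.3$, it removes a fraction of at most $1/(512\times0.3)$ of the selected sources. It thus raises the mean of any non-negative quantity by a factor below $1.007$. This gives $\E[\rho^{-1}]\le1/26.2$ and
\begin{align}
\gamma_0&\le\frac{1}{0.830\times26.2}\le\frac{1}{21.7},\\
\gamma_1&\le\frac{0.01\times1.007\times49.4}{0.830\times20}\le0.03,\\
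\gamma_2&\le\frac{1.007\times49.4}{0.830^2\times375}\le0.2,
\end{align}
which is Eq.~\eqref{eq:gammas}.

\begin{thebibliography}{99}
\bibitem{peters} P.~C. Peters, Phys. Rev. \textbf{136}, B1224 (1964).
\bibitem{samsing} J. Samsing, Phys. Rev. D \textbf{97}, 103014 (2018).
\bibitem{antonini} F. Antonini, S. Toonen and A.~S. Hamers, Astrophys. J. \textbf{841}, 77 (2017).
\bibitem{reweight} I.~M. Romero-Shaw, P.~D. Lasky and E. Thrane, Mon. Not. R. Astron. Soc. \textbf{490}, 5210 (2019).
\bibitem{gupte} N. Gupte \emph{et al.}, Phys. Rev. D \textbf{112}, 104045 (2025).
\bibitem{pompili} L. Pompili, A. Gamboa and A. Buonanno, arXiv:2605.28716.
\bibitem{razkin} U. Razkin-Zufiaur \emph{et al.}, ``Orbital eccentricity or detector noise? The case of GW191204\_171526,'' arXiv:2612.25082.
\bibitem{ravichandran} A. Ravichandran, A. Vijaykumar, S.~J. Kapadia and P. Kumar, arXiv:2302.00666.
\bibitem{khalouei} E. Khalouei, C.~G. Sabiu, H.~M. Lee and A. Gopakumar, J. Cosmol. Astropart. Phys. 10 (2025) 028.
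\bibitem{fernandes} J. Fernandes, P. Tiwari and A. Pai, arXiv:2603.09150.
\bibitem{wst} P. Canizares, S.~J. Staelens and I. Romero-Shaw, ``The Shape of Eccentricity: Rapid Classification of Eccentric Binaries with the Wavelet Scattering Transform,'' arXiv:2602.24079.
\bibitem{gamboa} A. Gamboa \emph{et al.}, Phys. Rev. D \textbf{112}, 044038 (2025).
\bibitem{patterson} B.~G. Patterson, S.~M. Tomson and S. Fairhurst, ``Identifying Eccentricity in Binary Black Hole mergers using a Harmonic Decomposition of the Gravitational Waveform,'' arXiv:2411.04187.
\bibitem{johnson} V.~E. Johnson, ``Bayesian model assessment using pivotal quantities,'' Bayesian Anal. \textbf{2}, 719 (2007).
\bibitem{gosselin} F. Gosselin, PLoS ONE \textbf{6}, e14770 (2011).
\bibitem{tgr} R. Abbott \emph{et al.}, ``Tests of General Relativity with GWTC-3,'' arXiv:2112.06861.
\bibitem{liang} D. Liang \emph{et al.}, arXiv:2608.06627.
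\bibitem{cornish} N. Cornish, L. Sampson, N. Yunes and F. Pretorius, Phys. Rev. D \textbf{84}, 062003 (2011).
\bibitem{vallisneri} M. Vallisneri, ``Testing General Relativity with gravitational waves: a reality check,'' Phys. Rev. D \textbf{86}, 082001 (2012).
\bibitem{vdv} A.~W. van der Vaart, \emph{Asymptotic Statistics} (Cambridge University Press, 1998).
\bibitem{krolak} A. Kr\'olak, K.~D. Kokkotas and G. Sch\"afer, Phys. Rev. D \textbf{52}, 2089 (1995).
\bibitem{yunes} N. Yunes, K.~G. Arun, E. Berti and C.~M. Will, Phys. Rev. D \textbf{80}, 084001 (2009).
\bibitem{ajith} P. Ajith, Phys. Rev. D \textbf{84}, 084037 (2011).
\bibitem{cutler} C. Cutler and M. Vallisneri, Phys. Rev. D \textbf{76}, 104018 (2007).
\bibitem{finn} L.~S. Finn, Phys. Rev. D \textbf{53}, 2878 (1996).
\bibitem{ingster} Yu.~I. Ingster and I.~A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models} (Springer, 2003).
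\bibitem{prix} R. Prix and M. Shaltev, Phys. Rev. D \textbf{85}, 084010 (2012).
\bibitem{davies} R.~B. Davies, Biometrika \textbf{74}, 33 (1987).
\bibitem{rice} S.~O. Rice, Bell Syst. Tech. J. \textbf{24}, 46 (1945).
\end{thebibliography}

\end{document}
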